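\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathrm U}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
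\DeclareMathOperator{\Sym}{Sym}

\title{The exact homotopy range of moduli spaces\\ of $\U(p,q)$-Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
The moduli space of $\U(p,q)$-Higgs bundles of fixed topological type is known to be connected. We ask through which degree its stable locus has the homotopy groups of the classifying space of the reduced gauge group. We give an explicit upper bound for this degree, and prove that it is the exact value when the Toledo invariant is large enough. For $p=q$ and genus at least $p-1$ the result covers every component of coprime rank and degree. The answer grows quadratically with the distance to the Milnor--Wood bound, until it meets a second bound which is linear in the rank.

\section{Introduction}

This paper concerns the homotopy type of the moduli space $\mathcal M(a,b)$ of $\U(p,q)$-Higgs bundles on a compact Riemann surface $X$ of genus $g\ge2$. Such a Higgs bundle consists of vector bundles $V,W$ of ranks $p,q$ and degrees $a,b$, with maps $\beta\colon W\to V\otimes K$ and $\gamma\colon V\to W\otimes K$. The moduli space is homeomorphic to a space $\mathcal R_\Gamma(a,b)$ of representations in $\U(p,q)$ of the universal central extension of $\pi_1X$. Its stable locus $\mathcal M^s(a,b)$ corresponds to the set $\mathcal R^*_\Gamma(a,b)$ of irreducible representations. In the \emph{coprime case}, $\gcd(p+q,a+b)=1$, the stable locus is the whole space.

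Bradlow, Garc\'ia-Prada and Gothen \cite{BGG1} proved that the closure of $\mathcal M^s(a,b)$ is connected. With Heinloth they later proved that $\mathcal M(a,b)$ is always connected \cite{BGGH}. For the coprime case they showed in \cite{BGG2} that the non-zero Morse indices are at least $2g-2$, which gives access to $\pi_i$ for $i\le 2g-4$. Mozgovoy and Schiffmann \cite{MS} have a Harder--Narasimhan type formula counting these Higgs bundles over finite fields, and Wentworth and Wilkin \cite{WW} computed the equivariant cohomology for $\U(2,1)$.

Connectedness is the first case of a more general comparison. Let $\mathcal G$ be the product of the unitary gauge groups of $V$ and $W$, and let $\overline{\mathcal G}=\mathcal G/\U(1)$. Define $\kappa$ to be the largest integer for which the classifying map
\[
\mathcal M^s(a,b)\longrightarrow B\overline{\mathcal G}
\]
is $\kappa$-connected, that is, bijective on $\pi_i$ for $i<\kappa$ and surjective on $\pi_\kappa$. Comparisons of this kind were made for vector bundles by Daskalopoulos and Uhlenbeck \cite{DU} and by Ramras \cite{Ra}, and for rank two Higgs bundles by Hausel \cite{Ha}. Our aim is to compute $\kappa$.

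Assume $2\le p\le q$, and put
\[
n=p+q,\quad m=q-p,\quad u=g-1,\quad \tau=\frac{2(qa-pb)}n,\quad \delta=2up-|\tau|.
\]
Here $\tau$ is the Toledo invariant, and the Milnor--Wood inequality says that $\delta\ge0$. We suppose throughout that $0<|\tau|<2up$. Let $s\ge0$ be the integer with $2us<\delta\le 2u(s+1)$. For $p=q$ the result is as follows.

\begin{theorem*}[Theorem \ref{thm:pp}]
Let $p=q$ and $\gcd(n,a+b)=1$. Suppose that $g\ge p-1$, or more generally that $|\tau|\ge\min\{(p-1)/2,\;p-g\}$. Then $\kappa=\delta$ if $s=0$, and otherwise
\[
\kappa=\min\bigl\{(2s+1)\delta-2us(s+1),\ \ 2(\delta-g+p)-1\bigr\}.
\]
\end{theorem*}

For general $(p,q)$, let $\mu=\operatorname{sign}(\tau)\,(a+b)/n$. Write $\{\cdot\}$ for the fractional part, and set
\[
d_j=j\bigl(\delta+(m-j)u\bigr),\qquad e_j=d_j+m\{j\mu\}\in\Z .
\]
Let $\kappa_0$ be the least of the following numbers:
\begin{itemize}
\item[(i)] $(2s+1)\delta-2us(s+1)$ if $m=0$, and $2e_j-1$ for $s<j\le s+m$ if $m>0$;
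\item[(ii)] $2(e_1+p-1)-1$, if $s\ge1$;
\item[(iii)] $2e_j-1$ for those $1\le j\le s$ with $j\mu\in\Z$.
\end{itemize}
The list (iii) is empty in the coprime case. Finally put
\[
c=\min\bigl\{4u(p-1),\ 4uq-(m+1)(\delta+u)\bigr\}.
\]

\begin{theorem*}[Theorem \ref{thm:main}]
One always has $\kappa\le\kappa_0$. Equality holds if $\kappa_0<c-4u$. In the coprime case it holds as soon as $\kappa_0<2c$.
\end{theorem*}

In particular, for fixed $g$ and $m$ and bounded $\delta$, we have $\kappa=\kappa_0$ for all large $p$, with no coprimality assumption.

The numbers in (i) are at least $\delta(\delta+2mu)/2u-1$. This goes well beyond what a codimension count suggests. When $s\ge1$, the locus where $\gamma$ has a kernel has codimension only $e_1$, which is linear in $\delta$. The strata of this locus supply exactly the classes that are missing from its complement, over a long range of degrees. Proving this cancellation is the main work of the paper.

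We do not settle every case. The value of $\kappa$ is left open for $|\tau|<\min\{(p-1)/2,p-g\}$ when $p=q$, and for a larger range of Toledo invariants when $p\ne q$ or when $n$ and $a+b$ are not coprime.

Section \ref{sec:back} contains background. In Section \ref{sec:triples} we introduce a smooth stack $\fT$ of holomorphic triples, larger than the one used in \cite{BGG1}. In Section \ref{sec:series} we find the first degree in which its Poincar\'e series differs from that of $B\mathcal G$. In Section \ref{sec:higgs} we compare $\fT$ with the stack of stable Higgs bundles, and in Section \ref{sec:main} we deduce the theorems.

\section{Higgs bundles and homotopy types}\label{sec:back}

\subsection{Notation and deformation theory}

Dualizing changes the signs of $a$ and $b$, so from now on $\tau>0$ and $\mu=(a+b)/n$. For a sheaf $F$ put $\dg F=\deg F-\mu\rk F$. We write Higgs bundles as $E=(V,W,\beta,\gamma)$ and triples as $T=(V,W,\gamma)$. Subobjects and morphisms respect the splitting $V\oplus W$. An object with invariants $(a,b)$ is semistable if all its subobjects have $\dg\le0$. By $\coker\gamma$ we mean the cokernel of $VK^{-1}\to W$, and similarly for $\beta$.

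For an object $E'$ of any ranks $p',q'$ we put $n'=p'+q'$ and
\[
m'=q'-p',\qquad \tau'=\dg V'-\dg W',\qquad \delta'=2up'-\tau'\in\Z-m'\mu .
\]
These quantities are additive in exact sequences. If $E'$ is semistable of slope $\mu$, the Milnor--Wood inequality gives $|\tau'|\le u(n'-|m'|)$.

The groups $\Ext^i$ between Higgs bundles, or between triples, are the hypercohomology groups of the usual two-term complexes \cite{BGG1}. Let $\sigma E=(W,V,\gamma,\beta)$. By Serre duality,
\begin{equation}\label{eq:ext2}
\Ext^2(E',E'')=\Hom(E'',\sigma E')^*,\qquad
\Ext^2(T',T'')=\Hom(\coker\gamma'',\ker\gamma')^* .
\end{equation}
Write $\Xi=-\chi(E',E'')$ and $\Xi_0=-\chi(T',T'')$. The Riemann--Roch formula gives
\begin{align}
\Xi&=un'n''+m'\tau''-m''\tau'=4uq'p''+um'm''-m'\delta''+m''\delta',\label{eq:Xi}\\
\Xi_0&=u(p'p''+m'q'')+q''\delta'-m'\dg W''+p''\dg V'-p'\dg V''.\label{eq:Xi0}
\end{align}

Let $\fX\supset\fM\supset\fM^s$ be the stacks of all, of semistable and of stable Higgs bundles with invariants $(a,b)$. The stack $\fX$ is locally cut out of a smooth stack by equations, with expected dimension $n^2u$. It is smooth of that dimension wherever $\Hom(E,\sigma E)=0$. Since $\tau\neq0$, this includes $\fM^s$.

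\subsection{Topological tools}

Our stacks are increasing unions of open quotient stacks, and their homotopy types are given by Borel constructions. Removing a closed substack of codimension $k$ from a smooth stack gives a $(2k-1)$-connected inclusion. For an open substack of $\fX$, removing a closed subset of dimension at most $n^2u-k$ gives a $(k-1)$-connected inclusion, by the theorem of Hamm and L\^e on rectified homotopical depth \cite{HL}.

We use the following results of Atiyah and Bott \cite{AB}. The stack $\fB=\Bun_p^a\times\Bun_q^b$ has the homotopy type of $B\mathcal G$, and $\pi_1\fB=\Z^{4g}$. Each $\Bun_r^d$ has torsion-free cohomology, and the Leray--Hirsch theorem applies to $\det\colon\Bun_r^d\to\Pic^d$. A smooth stratification is perfect over every field if each stratum carries a central torus which acts on the normal bundle with primitive non-zero weights. We call this last statement the Atiyah--Bott lemma.

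We write Poincar\'e series in a variable $x$, and put $y=x^2$ and
\[
\zeta(t)=\frac{(1+xt)^{2g}}{(1-t)(1-yt)}=(xt)^{2u}\zeta\Bigl(\frac1{yt}\Bigr),\qquad Z_k(t)=\prod_{i=0}^{k-1}\zeta(y^it).
\]
The Poincar\'e series of $\Bun_r^d$ is then $P_r=\lim_{t\to1}(1-t)Z_r(t)$, for $r\ge1$.

The maps $\fM^s\to\fB$ and $\mathcal M^s(a,b)\to B\overline{\mathcal G}$ have the same homotopy fibre, so $\kappa$ is also the connectivity of the first. By a \emph{local system} we always mean one of rank one over a field, pulled back from $\fB$.

\begin{lemma}\label{lem:crit}
Let $\mathfrak Y$ be a quotient stack of finite type with a map to $\fB$. Suppose that $H^i(\fB,\mathfrak Y;\cL)=0$ for all $i\le k$ and all local systems $\cL$. If $k\ge2$, suppose also that $\pi_1\mathfrak Y$ is abelian. Then the map is $k$-connected.
\end{lemma}

\begin{proof}
The first non-zero group $H_i(\fB,\mathfrak Y;\Z[\pi_1\fB])$ is finitely generated over a commutative noetherian ring. So it has a non-zero fibre at some maximal ideal, which forces $i>k$. In particular the map is surjective on $\pi_1$ if $k\ge1$, and bijective if $k\ge2$. Now apply the relative Hurewicz theorem.
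\end{proof}

\section{Admissible triples}\label{sec:triples}

\subsection{Definition and stratification}

\begin{definition}
A triple or a Higgs bundle is \emph{admissible} if every subsheaf of $\ker\gamma$ has $\dg\le0$ and every non-zero quotient of $\coker\gamma$ has $\dg>0$. We denote by $\fT$ and $\fX^\circ$ the stacks of admissible triples and admissible Higgs bundles with invariants $(a,b)$.
\end{definition}

Admissibility is an open condition, and $\fM^s\subset\fX^\circ$. Scaling $\beta$ shows that $\fX^\circ\to\fT$ is a homotopy equivalence. By \eqref{eq:ext2}, $\Ext^2$ vanishes between admissible triples, so $\fT$ is smooth.

Given an admissible triple, let $N=\ker\gamma$ have rank $r$. Let $l$ be the length of the torsion of $\coker\gamma$, and let $Q$ be the quotient of $\coker\gamma$ by its torsion. With $z=-\dg N\ge0$ and $f=\dg Q\ge0$ we have
\begin{equation}\label{eq:delta}
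\delta=2ur+z+f+l .
\end{equation}
As $f>0$ when $Q\ne0$, it follows that $r\le s<p$. The same identity shows that an admissible object of any type satisfies
\begin{equation}\label{eq:MW}
\delta'\ge 2u\max\{0,-m'\}.
\end{equation}
So does a semistable Higgs bundle of slope $\mu$.

The triple is an iterated extension of $(N,0)$, $(V_1,W_1)$ and $(0,Q)$. Here $V_1K^{-1}\subset W_1$ are bundles of rank $p-r$, with quotient of length $l$. Let $\mathfrak Q_{p-r,l}$ be the stack of such inclusions. Let $\mathfrak F^-_{r,z}$ be the stack of bundles with rank $r$, $\dg=-z$ and all Harder--Narasimhan slopes $\le\mu$. Define $\mathfrak F^+_{r,f}$ likewise, with $\dg=f$ and slopes $>\mu$.

The loci in $\fT$ with fixed $(r,z,l)$ form a finite stratification, ordered lexicographically by $(r,l)$. Each stratum is an iterated vector bundle stack over
\begin{equation}\label{eq:stratum}
\mathfrak F^-_{r,z}\times\mathfrak Q_{p-r,l}\times\mathfrak F^+_{r+m,f}.
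\end{equation}
Its normal bundle is built from the extensions in the opposite direction, and has rank
\begin{equation}\label{eq:codim}
ur(r+m)+(r+m)z+rf+(2r+m)l .
\end{equation}
Scaling $N$ and $Q$, we see from the Atiyah--Bott lemma that the stratification is perfect.

It also follows that $\fT$, $s$ and the $e_j$ with $j\le s+m$ do not change when $\mu$ is replaced by a number in $(\mu,\mu+\epsilon)$. Here $\delta$ is recomputed accordingly, and $\epsilon>0$ depends only on $\mu$, $m$, $u$ and $\delta$.

\subsection{Codimension estimates}

Since $d_j-d_1=(j-1)(\delta+(m-j-1)u)$, we have
\begin{equation}\label{eq:dj}
d_j>e_1+j-1\qquad(2\le j\le s).
\end{equation}

\begin{lemma}\label{lem:num}
Consider two objects whose invariants add up to $(p,q,a,b)$. Suppose that both satisfy \eqref{eq:MW}, and that $q',p''\ge1$.
\begin{enumerate}
\item[(1)] We have $\Xi\ge c-4u$. If both objects are admissible, then $\Xi\ge c$, or else $s\ge1$ and $\Xi\ge e_1+p-1$.
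\item[(2)] Let $h=\dg V'+\dg W'$. If $h\ge0$ and $\dg V'\ge0\ge\dg W''$, then $\Xi_0\ge u(p-1)$. The inequality is strict if $h>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $q'p''\ge q'+p''-1=p+m'-1$, and that \eqref{eq:Xi0} can be written
\[
\Xi_0=u(p'p''+m'q'')+(q''-\tfrac12p'')\delta'+\tfrac12p'\delta''+\tfrac12ph-m'\dg W''.
\]

\emph{Case $m',m''\ge0$.} Here $\Xi\ge4u(p-1)+m'(4u-\delta)\ge c$. Also $\Xi_0\ge uq'p''+ph/2$, which gives (2).

\emph{Case $m''=-r<0$.} Then $r<p$, because $2ur\le\delta$. From $p''\ge r$, $q'\ge m+r$ and $q'+p''=q+r$ we get $q'p''\ge rq$. Hence $\Xi\ge4urq-(m+r)(ur+\delta)$. The right side increases with $r$ for $r\le p$, so $\Xi\ge c$. For (2), use $\delta''\ge2ur$ and $\delta'\le h+2up'$, the latter being equivalent to $\dg V'\ge0$. These give
\[
\Xi_0\ge u(p'p''+m'q'')+\tfrac12(p-r)h\ge ur(p-r)+\tfrac12(p-r)h .
\]

\emph{Case $m'=-r<0$.} Then $r\le p-2$ and $\delta'\ge2ur+\{r\mu\}$. Therefore
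\[
\Xi=4uq'p''+r(\delta-(m+r)u)+m\delta'\ge 4u(p-r-1)+e_r .
\]
Since $e_r\ge ur^2$, this is at least $4u(p-2)\ge c-4u$. In the admissible case $\delta''>0$, so $r\le s$, and \eqref{eq:dj} gives $\Xi\ge e_1+p-1$. For (2), substitute $2\dg W''=\delta''-2up''-h$ to obtain $\Xi_0\ge u(q'p''+r(m+r))+\frac12(p-r)h$.
\end{proof}

An unstable object has a largest subobject with all Harder--Narasimhan slopes $>\mu$. We call this subobject and the corresponding quotient its \emph{positive} and \emph{negative parts}. The object is admissible if and only if both parts are, and then $q',p''\ge1$. The locus in $\fT$ whose two parts have given invariants has codimension $\Xi_0$. Thus Lemma \ref{lem:num}(2) gives the following.

\begin{corollary}\label{cor:unst}
The unstable locus in $\fT$ has codimension greater than $u(p-1)$.
\end{corollary}

\subsection{Cohomology}

\begin{proposition}\label{prop:coh}
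\begin{enumerate}
\item[(1)] Over every field, $H^*(\fB)\to H^*(\fT)$ is surjective. The Betti numbers of $\fT$ do not depend on the field.
\item[(2)] Let $\cL$ be a non-trivial local system. Then $H^*(\fB;\cL)=0$. Moreover $H^i(\fT;\cL)=0$ for all $i$ if $m>0$, and for $i<(2s+1)\delta-2us(s+1)$ if $m=0$.
\item[(3)] The group $\pi_1\fT$ is abelian, unless $m=0$ and $\delta=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first describe $\mathfrak Q_{k,l}$. It fibres over $\Bun_k$, through either $V_1$ or $W_1$, with fibre a smooth Quot scheme. By \cite{Bi}, a Quot scheme of this family has a perfect stratification by affine bundles over the products $\prod_{i=0}^{k-1}\Sym^{l_i}X$ with $\sum l_i=l$. The codimension of such a stratum is $\sum il_i$.

Also, $\mathfrak Q_{k,l}$ is the locus of surjections in the vector bundle with fibres $\Hom(W_1,S)$ over $\Bun_k\times\mathrm{Coh}_l$, where $\mathrm{Coh}_l$ is the stack of torsion sheaves $S$ of length $l$. The stratification of this vector bundle by the length of the cokernel is perfect. So $H^*(\Bun_k\times\mathrm{Coh}_l)$ surjects onto $H^*(\mathfrak Q_{k,l})$. The same argument with $W_1$ fixed, and its dual, show that Leray--Hirsch applies to both fibrations. By Macdonald's results on symmetric products \cite{Ma}, over any field
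\begin{equation}\label{eq:quot}
\textstyle\sum_l P(\mathfrak Q_{k,l})\,t^l=P_k\,Z_k(t).
\end{equation}

(1) The independence of the field follows from \eqref{eq:stratum}, \eqref{eq:quot} and \cite{AB}. For surjectivity, add to each triple a fixed triple $(U,UK^{-1},\mathrm{id})$. This maps $\fT$ to a stack $\tilde\fT$ with the same $m,\delta,\mu$ and larger ranks $\tilde p,\tilde q$. The map respects the strata and their normal bundles. It is surjective on the cohomology of each stratum, by the last paragraph and because $H^*(\Bun_{k+\rk U})\to H^*(\Bun_k)$ is surjective \cite{AB}. By perfection, $H^*(\tilde\fT)\to H^*(\fT)$ is surjective. So it suffices to prove (1) for $\tilde\fT$ in degrees less than $2u(\tilde p-1)$, for arbitrarily large $\tilde p$.

Take $\tilde p$ a large prime, and choose $\deg U$ so that the new slope $\tilde\mu$ lies in $(\mu,\mu+\epsilon)$ with $2\tilde\mu\notin\Z$. Then $\gcd(\tilde p,\tilde q,\tilde a+\tilde b)=1$. For generic $\alpha$ slightly larger than $2g-2$, the moduli space $\mathcal N$ of $\alpha$-stable triples is therefore fine, smooth and projective \cite{BGG1}. The corresponding stack $\mathcal N\times B\C^*$ is open in $\tilde\fT$. Its complement has codimension at least $u(\tilde p-1)$, by the proof of Corollary \ref{cor:unst} applied at slope $\tilde\mu$ to the $\alpha$-Harder--Narasimhan filtration.

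We now use Beauville's diagonal argument \cite{Be}. On $\mathcal N\times\mathcal N$ we have $\Ext^2=0$, while $\Hom$ vanishes off the diagonal and is one-dimensional on it. By the Porteous formula, the class of the diagonal is, up to sign, a Chern class of $-R\Hom$. This class is pulled back from $\tilde\fB\times\tilde\fB$, and its K\"unneth components span $H^*(\mathcal N)$. The generator of $H^*(B\C^*)$ comes from a line bundle of weight one on $\tilde\fB$, which exists by the gcd condition. This proves (1).

(2) Write $\cL=\cL_V\otimes\cL_W$, with factors pulled back by $\det V$ and $\det W$. A non-trivial rank one local system is acyclic on $\Pic^d$, and hence on $\Bun^d_r$. By induction on $r$, using the stratification by positive and negative parts, it is also acyclic on each $\mathfrak F^\pm_{r,\cdot}$ with $r\ge1$. So $\cL$ is acyclic on $\fB$ and on every stratum \eqref{eq:stratum} with $r\ge1$.

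Now let $r=0$. If $\cL_W$ is trivial, the stratum is acyclic by Leray--Hirsch. If $\cL_W$ is non-trivial and $m>0$, its last factor is acyclic. There remains $\mathfrak Q_{p,\delta}$ with $\cL_W$ non-trivial, and it is enough to treat its Quot fibre over a fixed $V$.

For $l>2u$, the space $\Sym^lX$ is a projective bundle over $\Pic^l$, so $H^*(\Sym^lX;\cL_W)=0$. For $l\le2u$, the Lefschetz hyperplane theorem and Poincar\'e duality then show that this cohomology lies in degree $l$. So the cohomology of the fibre lies in the degrees $\sum(2i+1)l_i$ with $\sum l_i=\delta$ and all $l_i\le2u$. The least of these is $(2s+1)\delta-2us(s+1)$.

(3) The group is a quotient of the fundamental group of the open stratum. If $m>0$ this is $\pi_1(\Bun_p\times\Bun_m)$, since unstable bundles have codimension at least two. If $m=0$ it is $\pi_1(\Bun_p\times\Sym^\delta X)$, since the Quot fibre is birational to a projective bundle over $\Sym^\delta X$.
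\end{proof}

\section{The Poincar\'e series}\label{sec:series}

Let $\kappa_1\ge\kappa_0$ be the least of the numbers (i) and (ii) of the introduction.

\begin{theorem}\label{thm:series}
We have $P(\fT)=P_pP_q-Cx^{\kappa_1+1}+O(x^{\kappa_1+2})$ with $C>0$.
\end{theorem}

For the proof we increase $\mu$ slightly so that it is irrational. We treat $x$ as a small positive number. The symbols $\sim$, $O$ and $o$ refer to $x\to0$.

\subsection{Bundles with slopes on one side of $\mu$}

Put $F^\pm_0=1$, and $F^\pm_r(w)=\sum_{z>0}P(\mathfrak F^\pm_{r,z})w^z$ for $r\ge1$. The next lemma is a variant of the inversion of the Harder--Narasimhan recursion; compare \cite{Za,Re}.

\begin{lemma}\label{lem:F}
For $r\ge1$ the series $F^\pm_r$ continue meromorphically, and
\begin{gather}
F_r^\pm(w)=\sum_{i=0}^{r-1}\rho^\pm_{r,i}\,\frac{(y^iw)^{\{\mp r\mu\}}}{1-y^iw},
\qquad \rho^\pm_{r,i}=y^{ui(r-i)}P_{r-i}\,F_i^\pm(y^{-r}),\label{eq:pf}\\
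\sum_{i+k=r}y^{uik}F_i^-(y^{-k}v)\,F_k^+(y^{-i}v^{-1})=0.\label{eq:inv}
\end{gather}
For $\lambda>0$, locally uniformly for $v$ away from $0$ and the poles,
\begin{equation}\label{eq:asy}
F_r^\pm(y^\lambda v)\sim(y^\lambda v)^{\{\mp r\mu\}},\qquad
F_r^\pm(v)=O(1),\qquad
F_r^\pm(y^{-\lambda}v)\sim-(y^\lambda/v)^{\{\pm r\mu\}} .
\end{equation}
\end{lemma}

\begin{proof}
Use symbols $[r,d]$, indexed by rank and $\dg$, with product
\[
[r,d][r',d']=y^{urr'+r'd-rd'}[r+r',d+d'].
\]
Let $\mathbf B$ and $\mathbf F^\pm$ be the generating series, with constant term $1$, of the Poincar\'e series of the stacks $\Bun$ and $\mathfrak F^\pm$. Stratifying bundles by their positive and negative parts gives $\mathbf B=\mathbf F^+\mathbf F^-$.

Let $\mathbf G=\sum G_{r,z}[r,-z]$ be the inverse of $\mathbf F^-$. For $r\ge1$ it involves only $z>0$, and $|G_{r,z}|$ is at most a polynomial in $z$ times $y^{-(r-1)z}$. Thus $G_i(w)=\sum_zG_{i,z}w^z$ converges at $w=y^r$ for $r\ge i$, and $\mathbf F^+=\mathbf B\mathbf G$ holds with absolute convergence. The coefficient of $[r,d]$ in $\mathbf B\mathbf G$ is
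\[
G_{r,-d}+\sum_{i<r}y^{ui(r-i)}P_{r-i}\,G_i(y^r)\,y^{id}.
\]
This equals $P(\mathfrak F^+_{r,d})$ for $d>0$, and $0$ for $d<0$. Summing geometric series gives $G_r(1/w)=F^+_r(w)$, and \eqref{eq:pf} for $F^+$. Dualizing bundles gives \eqref{eq:pf} for $F^-$. The relation $\mathbf F^-\mathbf G=1$ is \eqref{eq:inv}.

By induction on $r$ we have $\rho^\pm_{r,i}=O(y^i)$. So the term $i=0$ dominates \eqref{eq:pf}, and this gives \eqref{eq:asy}.
\end{proof}

\subsection{Residues}

By \eqref{eq:delta}, \eqref{eq:stratum}, \eqref{eq:codim} and \eqref{eq:quot}, $P(\fT)$ is the constant term at $t=0$ of $\sum_{r=0}^s\Omega_r$, where
\[
\Omega_r=t^{2ur-\delta}y^{ur(r+m)}F_r^-(y^{r+m}t)\,F^+_{r+m}(y^rt)\,P_{p-r}Z_{p-r}(y^{2r+m}t).
\]
This is a rational function of $t$. Its poles in $\C^*$ lie among the points $y^{-j}$ with $j\ge r$ an integer. Moving the contour outwards gives
\begin{equation}\label{eq:sum}
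P(\fT)=\sum_{j=0}^{s+m}R_j+I,\qquad R_j=-\operatorname*{Res}_{t=y^{-j}}\sum_{r=0}^s\Omega_r\frac{dt}t ,
\end{equation}
where $I$ is the mean of $\sum\Omega_r$ over the circle $|t|=y^{-(s+m+1/2)}$. Since $P_kZ_i(y^k)=P_{k+i}$, we have $R_0=P_pP_q$.

Fix $j\ge1$. Put $t=y^{-j}v$ and $r^*=j-m-r$. Then
\begin{equation}\label{eq:Om}
\Omega_r=y^{d_j+ur^*(r^*+m)}v^{2ur-\delta}F_r^-(y^{-r^*}v)\,F^+_{r+m}(y^{-r^*-m}v)\,P_{p-r}Z_{p-r}(y^{r-r^*}v).
\end{equation}
A polar part $A/(1-v)$ contributes $A$ to $R_j$. For $k\ge0$ we have $Z_i(y^{-k}v)=O(y^{-uk^2})$. So on a small fixed circle about $v=1$,
\begin{equation}\label{eq:pos}
\Omega_r=O(y^{d_j+umr^*})\qquad\text{if }r^*\ge0 .
\end{equation}
If $-m\le r^*<0$, only $F^+_{r+m}$ has a pole at $v=1$. By \eqref{eq:pf}, the contribution of $\Omega_r$ to $R_j$ is then
\begin{equation}\label{eq:neg}
y^{d_j+ur(j-r)}F_r^-(y^{-r^*})\,F^+_{j-r}(y^{-r-m})\,P_{p-r}P_{p-r^*}.
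\end{equation}

The following lemma is the cancellation mentioned in the introduction.

\begin{lemma}\label{lem:cancel}
For $1\le j\le s$ we have $R_j=O(y^{d_j+p-j})$.
\end{lemma}

\begin{proof}
Every $r$ with $0\le r\le j$ occurs in $R_j$. In \eqref{eq:Om}, replace $P_{p-r}Z_{p-r}$ by the infinite product $P_\infty Z_\infty$. This multiplies $\Omega_r$ by a function $1+O(y^{p-j})$ which is holomorphic near $v=1$. By \eqref{eq:pos} and \eqref{eq:neg}, it changes $R_j$ by $O(y^{d_j+p-j})$. We claim that after this change the sum has no pole at $v=1$.

Put $F^-_r=0$ for $r<0$, and define
\[
A_r(v)=x^{-ur^2}F_r^-(y^{-r^*}v),\quad B_r(v)=x^{-u(r+m)^2}F^+_{r+m}(y^{-r^*-m}v),\quad \phi_k(v)=x^{-uk^2}v^{-uk}Z_k(v).
\]
For $k\ge0$ we have $Z_\infty(y^kv)=Z_\infty(v)/Z_k(v)$. The functional equation of $\zeta$ gives
\[
Z_\infty(y^{-k}v)=y^{-uk^2}v^{2uk}Z_k(1/v)Z_\infty(v).
\]
Pairing $r$ with $r^*$, the modified sum becomes $P_\infty\, y^{d_j}x^{uj^2}v^{u(j-m)-\delta}Z_\infty(v)\,S(v)$, where
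\[
S(v)=\sum_{r>r^*}\Bigl(\frac{A_r(v)B_r(v)}{\phi_{r-r^*}(v)}+A_{r^*}(v)B_{r^*}(v)\,\phi_{r-r^*}(1/v)\Bigr)+\sum_{r=r^*}A_r(v)B_r(v)
\]
and $0\le r\le j$. Since $Z_\infty$ has a simple pole at $1$, we must show that $S(v)\to0$ as $v\to1$.

Let $r>r^*$. Then $A_{r^*}$ and $B_{r^*}$ are regular at $1$. Formula \eqref{eq:pf} shows that $A_r/\phi_{r-r^*}$ tends to $A_{r^*}(1)$, and that
\[
\tilde B_r(v)=B_r(v)-\phi_{r-r^*}(v)B_{r^*}(1/v)
\]
is regular at $1$. Formula \eqref{eq:inv}, in rank $j$ and with $y^mv$ in place of $v$, says that $\sum_{r=0}^jA_r(v)B_{r^*}(1/v)=0$. Subtracting this from $S$ leaves
\[
S(v)=\sum_{r>r^*}\Bigl(\frac{A_r(v)}{\phi_{r-r^*}(v)}\tilde B_r(v)-A_{r^*}(v)\tilde B_r(1/v)\Bigr)+\sum_{r=r^*}A_r(v)\bigl(B_r(v)-B_r(1/v)\bigr).
\]
When $r=r^*$, both $A_r$ and $B_r$ are regular at $1$. So every summand tends to $0$.
\end{proof}

\begin{lemma}\label{lem:R1}
If $s\ge1$, then $R_1\sim-y^{e_1+p-1}$.
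\end{lemma}

\begin{proof}
Let $m\ge1$. Formula \eqref{eq:neg} applies to $r=0$ and $r=1$. (If $m=1$ and $r=0$ the pole comes from $Z_p$, with the same result.) As $F_1^+(y^{-m})=-F_1^-(y^m)$, we get
\[
R_1=-y^{d_1}F_1^-(y^m)\,P_{p-1}P_{q-1}\bigl(\zeta(y^{p-1})-\zeta(y^{q-1})\bigr)\sim-y^{e_1+p-1}.
\]

Let $m=0$. Then $F_1^-(v)F_1^+(v)=P_1^2v/(1-v)^2$. The sum of this function and $\zeta(v)\zeta(1/v)$ has at most a simple pole at $1$ and is invariant under $v\mapsto1/v$. So it is regular at $1$. Hence $\Omega_0+\Omega_1$ has the same polar part as
\[
y^{d_1}v^{2u-\delta}\frac{P_1^2v}{(1-v)^2}\,P_{p-1}Z_{p-2}(yv)\bigl(\zeta(y^{p-1}v)-\zeta(y^{p-1})\bigr),
\]
and $R_1\sim-y^{d_1+p-1}$.
\end{proof}

\begin{lemma}\label{lem:Rj}
For $s<j\le s+m$ we have $R_j\sim-y^{e_j}$.
\end{lemma}

\begin{proof}
We use \eqref{eq:asy} throughout. By \eqref{eq:pos}, the terms with $r^*\ge1$ contribute $o(y^{e_j})$. So do the terms with $r^*<0$ and $r\ge1$, since the exponent of $y$ in \eqref{eq:neg} is
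\[
d_j+ur(j-r)+(m-j+r)\{r\mu\}+(r+m)\{(j-r)\mu\}>d_j+m\{r\mu\}+m\{(j-r)\mu\}\ge e_j .
\]
Exactly one term remains. If $j<m$ it is $r=0$, and \eqref{eq:neg} is $\sim-y^{e_j}$. If $j\ge m$ it is $r=j-m$, and \eqref{eq:Om} is asymptotic to $-y^{e_j}/(1-v)$ times a power of $v$.
\end{proof}

\subsection{The remaining integral}

\begin{proof}[Proof of Theorem \ref{thm:series}]
By Lemma \ref{lem:cancel} and \eqref{eq:dj}, $R_j=o(R_1)$ for $2\le j\le s$. By Lemmas \ref{lem:R1} and \ref{lem:Rj}, the other $R_j$ with $j\ge1$ have negative leading terms of the expected orders. It remains to estimate $I$ in \eqref{eq:sum}.

Put $J=s+m$ and $\eta=\delta/2-us>0$, and let $t=y^{-J-1/2}v$ with $|v|=1$. The factor $t^{2ur-\delta}y^{ur(r+m)}$ of $\Omega_r$ has modulus
\[
y^{\,d_J+\eta+u(s-r)(J-r+1)} .
\]
The factor $Z_{p-r}$ is $O(y^{-ui(i+1)})$, where $i=\max\{0,s-2r\}$.

Let $m\ge1$. For $r<s$ these bounds give $\Omega_r=O(y^{d_J+\eta+m})$. For $r=s$, the factor $F_J^+(y^{-m-1/2}v)$ gives $\Omega_s=O(y^{e_J+\eta})$. Hence $I=o(y^{e_J})$.

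Let $m=0$, and put $k=2(d_s+\eta)=(2s+1)\delta-2us(s+1)$. On the circle,
\[
Z_p(t)\sim-x\,y^{-us(s+1)}v^{2us-1}(1+v)^{2g}.
\]
So the mean of $\Omega_0$ is $\sim-\binom{2g}{\delta-2us+1}x^{k+1}$, and this binomial coefficient is non-zero. For $r\ge1$, the product $F_r^-F_r^+$ is $O(x)$ by \eqref{eq:asy}. Hence $\Omega_r=o(x^{k+1})$ for $0<r<s$. Finally, if $s\ge1$ then $\Omega_s\sim x^{k+1}v^{2us-\delta-1}$, and this leading term has mean zero. Thus $I\sim-\binom{2g}{\delta-2us+1}x^{k+1}$.
\end{proof}

\begin{corollary}\label{cor:T}
We have $H^i(\fB,\fT;\cL)=0$ for all $i\le\kappa_1$ and all local systems $\cL$. The map $H^{\kappa_1+1}(\fB;\mathbb Q)\to H^{\kappa_1+1}(\fT;\mathbb Q)$ is not injective.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:series} with Proposition \ref{prop:coh}.
\end{proof}

\begin{remark}\label{rem:beta}
We shall also need admissible triples with $m=0$ and $\delta>2up$. The stratum $\gamma=0$, if it is present, has codimension $p(\delta-up)>up^2$. Discard it. The arguments above apply to the remaining strata with $s$ replaced by $p-1$, and give $I=O(y^{up^2})$. So in this case $H^i(\fB,\fT;\cL)=0$ for $i<2\min\{\delta-u+p-1,\ up^2\}$.
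\end{remark}

\section{From triples to Higgs bundles}\label{sec:higgs}

\subsection{The unstable locus}

The stack $\fX$ is singular, so a codimension count is not enough here. We use Braden's hyperbolic localization theorem \cite{Br} instead.

Let $\mathfrak A$ be an open substack of a product of stacks of Higgs bundles, whose points $(E_1,\dots,E_k)$ satisfy $\Hom(E_i,E_j)=0$ for $i<j$. Let $\mathfrak S\subset\fX$ consist of all objects having an increasing filtration whose factors lie in $\mathfrak A$. Assume that $\mathfrak S$ is locally closed, and that the filtration is unique and varies continuously. Let $\pi\colon\mathfrak R\to\mathfrak A$ be the stack of objects filtered with these factors in the opposite order.

\begin{lemma}\label{lem:braden}
The cohomology with supports satisfies $H^*_{\mathfrak S}(\fX;\cL)\cong H^*(\mathfrak A;R\pi_!\cL)$. The same holds with supports in a closed subset of $\mathfrak A$ and in its preimage in $\mathfrak S$.
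\end{lemma}

\begin{proof}
Work in an open substack $[Y/G]$, with $Y$ quasi-projective and the action linearized. The grading defines a one-parameter subgroup of $G$, with parabolic subgroup $P$ and Levi subgroup $L$. Then $\mathfrak A=[Y^0/L]$ for an open part $Y^0$ of the fixed locus. Let $\pi^\pm\colon Y^\pm\to Y^0$ be its attracting and repelling sets.

By assumption $\mathfrak S=[S/G]$ with $S\cong G\times_PY^+$. So $i_{Y^+}^!\cL=(i_S^!\cL)|_{Y^+}[-2\dim G/P]$. Braden's theorem gives $R\pi^+_*i_{Y^+}^!\cL\cong R\pi^-_!\cL$, equivariantly for $L$. The fibres of $\pi$ are the quotients of the fibres of $\pi^-$ by a free action of a unipotent group of dimension $\dim G/P$. So the two shifts cancel, and the lemma follows.
\end{proof}

The lemma applies to the strata of $\fX$ on which the positive and negative parts $E',E''$ have fixed invariants. Indeed, $E'$ is the smallest subobject on which $\dg$ is maximal. By the properness of Quot schemes, these loci form a locally finite stratification, and $E'$ varies continuously on each stratum. The fibre of $\pi$ is the vector space $\Ext^1(E',E'')$, which has dimension at least $\Xi$. Therefore
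\begin{equation}\label{eq:van}
R^i\pi_!\cL=0\qquad\text{for } i<2\,\Xi(E',E'').
\end{equation}

Put $\fM^\circ=\fM\cap\fX^\circ$. In the coprime case $\fM^\circ=\fM^s$.

\begin{proposition}\label{prop:large}
If $\kappa_0<2c$, then $H^i(\fB,\fM^\circ;\cL)=0$ for all $i\le\kappa_0$ and all $\cL$.
\end{proposition}

\begin{proof}
The complement $\fX^\circ\smallsetminus\fM^\circ$ is the union of the strata with $E'$ and $E''$ admissible. By Lemma \ref{lem:num}(1), each has $2\,\Xi>\kappa_0$. So $H^i(\fX^\circ,\fM^\circ;\cL)=0$ for $i\le\kappa_0$. Now use $\fX^\circ\simeq\fT$ and Corollary \ref{cor:T}.
\end{proof}

\subsection{Small Toledo invariant when $p=q$}

For small $\tau$ the cancellation of Section \ref{sec:series} is needed for $\beta$ as well as for $\gamma$. We combine the two by a Lefschetz argument in the style of Fulton and Lazarsfeld \cite{FL}.

\begin{lemma}\label{lem:lef}
Let $\mathcal C$ be a complex of vector bundles on $X$ in degrees $0$ and $1$, with $\mathbb H^0(\mathcal C\otimes M)=0$ for all $M\in\Pic^0$. Let $\Lambda\to\Pic^0$ be the linear space with fibres $\mathbb H^1(\mathcal C\otimes M)$. Then $H^i_c(\Lambda)=0$ for $i<g-\chi(\mathcal C)$, with any local coefficients pulled back from $\Pic^0$.
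\end{lemma}

\begin{proof}
On a curve, a complex is the sum of its shifted cohomology sheaves. The kernel of $\mathcal C$ and the torsion of its cokernel contribute vector bundles to $\Lambda$. So we may assume that the fibres are $H^0(F\otimes M)$ for a vector bundle $F$.

For an effective divisor $D$ of large degree, $\Lambda$ is the kernel of the evaluation map $\mathcal A\to\mathcal A'$ between the bundles with fibres $H^0(F(D)\otimes M)$ and $H^0(F(D)\otimes M|_D)$. The bundle $\mathcal A'$ is a sum of numerically trivial line bundles. The dual of $\mathcal A$ is ample, by \cite[Lemma 2.2]{FL} applied to a filtration of $F$ by line bundles. So $\mathbb P\Lambda$ is the intersection of $\rk\mathcal A'$ ample divisors in $\mathbb P\mathcal A$, and the pair $(\mathbb P\mathcal A,\mathbb P\Lambda)$ is $(g+\chi(F)-1)$-connected. The same then holds for the unit sphere bundles. Since $\rk\mathcal A$ can be taken arbitrarily large, the lemma follows.
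\end{proof}

\begin{proposition}\label{prop:small}
In the coprime case, suppose that $p=q$ and $p-g\le\tau\le(p-2)/2$. Then $H^i(\fB,\fM^s;\cL)=0$ for all $i\le\kappa_0$ and all $\cL$.
\end{proposition}

\begin{proof}
Here $p\ge4$ and $s\ge1$, so $\kappa_0<2e$ with $e=(n-1)u-\tau+p-1$. Scaling both fields gives $\fX\simeq\fB$. So we must show that the cohomology of $\fX$ with supports in the unstable locus vanishes in degrees $\le\kappa_0$.

Let $\fZ_\gamma=\fX\smallsetminus\fX^\circ$, and define $\fZ_\beta$ in the same way using $\beta$. The cohomology with supports in either of them vanishes in degrees $\le\kappa_0$, by Corollary \ref{cor:T} and Remark \ref{rem:beta}.

Consider an unstable stratum, and let $k=\min\{n',n''\}$. If $k=1$, it lies in $\fZ_\gamma\cup\fZ_\beta$. If $k\ge2$, then \eqref{eq:Xi} gives
\begin{equation}\label{eq:k2}
\Xi\ge k\bigl((n-k)u-\tau\bigr)\ge2\bigl((n-2)u-\tau\bigr)\ge e+1 .
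\end{equation}
Membership of $\fZ_\gamma$ or $\fZ_\beta$ depends only on $(E',E'')$. So by \eqref{eq:van} and the Mayer--Vietoris sequence, it suffices to show that the part of $\fZ_\gamma\cap\fZ_\beta$ with $k=1$ has no cohomology with supports in degrees $\le2e$.

Using duality and $\sigma$, we may assume that $E'=(N,0)$ for a line bundle $N$. These operations may change the sign of $\tau$, but the estimates below hold for either sign. Now $E$ lies in $\fZ_\beta$ if and only if $\coker\beta''$ has a non-zero negative part $L$. Stratify by the invariants of $L$. We obtain strata as in Lemma \ref{lem:braden}, with three factors $E_1=(N,0)$, $E_2$ and $E_3=(L,0)$.

Write $\Xi_{ij}=\Xi(E_i,E_j)$. Since $\Ext^2(E_1,E_3)=0$, the stack $\mathfrak R$ is an affine bundle of rank $\Xi_{13}$ over the linear space with fibres $\Ext^1(E_1,E_2)\oplus\Ext^1(E_2,E_3)$. If $\rk L\ge2$, the fibres of $\pi$ are affine spaces of dimension at least $\Xi_{13}+\Xi_{23}$. This is at least $e+1$, as in \eqref{eq:k2}.

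If $\rk L=1$, fix $E_2$ and let $N$ and $L$ range over their Picard varieties. By Lemma \ref{lem:lef} and the K\"unneth formula, the compactly supported cohomology of this part of $\mathfrak R$ vanishes below degree
\[
(\Xi_{12}+g)+(\Xi_{23}+g)+2\,\Xi_{13}=2(n-1)u+2g>2e .
\]
By proper base change, the same vanishing holds for $H^*(\mathfrak A;R\pi_!\cL)$.
\end{proof}

\subsection{Strictly semistable Higgs bundles}

\begin{proposition}\label{prop:ss}
If $\kappa_0<c-4u$, then $\fM^\circ$ is normal and the inclusion $\fM^s\subset\fM^\circ$ is $\kappa_0$-connected.
\end{proposition}

\begin{proof}
We measure codimensions from $n^2u$. Consider the semistable $E$ which have a Jordan--H\"older filtration with factors $E_1,\dots,E_k$ of fixed types, where $k\ge2$. We claim that this locus has codimension at least $\Xi(E_1,E/E_1)$.

The factor $E_i$ varies in a stack of dimension at most $n_i^2u$. This is clear where $E_i\not\cong\sigma E_i$. The factors with $E_i\cong\sigma E_i$ come from stable $\mathrm{GL}(p_i)$-Higgs bundles, and form a stack of dimension $2p_i^2u+1$.

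For $i<j$, the extensions of $E_j$ by $E_i$ contribute at most $\Xi(E_j,E_i)+\epsilon_{ij}$ dimensions. By \eqref{eq:ext2}, $\epsilon_{ij}$ is $1$ if $E_j\cong\sigma E_i$ and is $0$ otherwise. So the codimension is at least $\sum_{i<j}(\Xi(E_i,E_j)-\epsilon_{ij})$. Each term is non-negative, by \eqref{eq:Xi} and the Milnor--Wood inequality. Moreover, if $\epsilon_{1j}=1$ then $E_j$ is determined by $E_1$, which saves at least one dimension. This proves the claim. In the same way, the codimension is at least $\Xi(E_{<k},E_k)$, where $E_{<k}$ is the kernel of $E\to E_k$.

Let $E\in\fM^\circ$. Every non-zero quotient of slope $\mu$ has $p''\ge1$, by admissibility. Suppose there is a non-zero map $E\to\sigma E$, and take for $E_k$ a stable quotient of its image of slope $\mu$. Then $\sigma E_k$ is also a factor of $E$. Since $m\ge0$, this forces $E_{<k}$ to have $q'\ge1$. By Lemma \ref{lem:num}(1), such $E$ form a locus of codimension at least $c-4u\ge\kappa_0+1\ge2$.

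Thus $\fM^\circ$ is a local complete intersection which is smooth in codimension one, and so it is normal. By \cite{HL}, removing this locus gives a $\kappa_0$-connected inclusion of a smooth open substack.

It remains to remove the other non-stable objects. If $E_1$ has $q'\ge1$, they have codimension at least $c-4u$. Otherwise $E_1=(N,0)$, where $N$ has rank $j\le s$ and $j\mu\in\Z$. Then $\Xi(E_1,E/E_1)=e_j$, and $2e_j-1\ge\kappa_0$ by (iii).
\end{proof}

\section{Main results}\label{sec:main}

We use the notation of the introduction, with $2\le p\le q$ and $0<|\tau|<2up$.

\begin{theorem}\label{thm:main}
One always has $\kappa\le\kappa_0$. Equality holds if $\kappa_0<c-4u$. In the coprime case it holds as soon as $\kappa_0<2c$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} A $k$-connected map is injective on $H^k$. The map $\fM^s\to\fB$ factors through $\fT$, so Corollary \ref{cor:T} gives $\kappa\le\kappa_1$.

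Now let $1\le j\le s$ with $j\mu\in\Z$. The stratum $(r,z,l)=(j,0,0)$ of $\fT$ is non-empty, and has codimension $e_j$ by \eqref{eq:codim}. The class of its closure is non-zero by the Atiyah--Bott lemma, and comes from $\fB$ by Proposition \ref{prop:coh}(1). Every triple in the closure has a non-zero subsheaf of $\ker\gamma$ with $\dg=0$, so the class vanishes on $\fM^s$. Hence $\kappa\le2e_j-1$.

\emph{Lower bound.} Either hypothesis implies $\kappa_0<2c$. By Proposition \ref{prop:large}, $H^i(\fB,\fM^\circ;\cL)=0$ for $i\le\kappa_0$. In particular $\fM^\circ$ is connected. It is smooth in the coprime case, and normal by Proposition \ref{prop:ss} under the other hypothesis. So $\pi_1\fM^\circ$ is a quotient of the fundamental group of any non-empty open substack.

Take the open substack on which the triple $(V,W,\gamma)$ is semistable. Scaling $\beta$ retracts it onto the semistable locus of $\fT$. By Corollary \ref{cor:unst}, this locus has fundamental group $\pi_1\fT$, which is abelian if $\kappa_0\ge2$ by Proposition \ref{prop:coh}(3). Lemma \ref{lem:crit} now shows that $\fM^\circ\to\fB$ is $\kappa_0$-connected. In the coprime case $\fM^\circ=\fM^s$. Otherwise apply Proposition \ref{prop:ss}.
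\end{proof}

\begin{theorem}\label{thm:pp}
Let $p=q$ and $\gcd(n,a+b)=1$. Suppose that $|\tau|\ge\min\{(p-1)/2,\;p-g\}$, which always holds when $g\ge p-1$. Then $\kappa=\delta$ if $s=0$, and otherwise
\[
\kappa=\min\bigl\{(2s+1)\delta-2us(s+1),\ \ 2(\delta-g+p)-1\bigr\}.
\]
\end{theorem}

\begin{proof}
The stated value is $\kappa_0$. We may assume that the integer $\tau$ is positive. Here $c=\min\{4u(p-1),\,(2p-1)u+\tau\}$. If $s=0$, then $\kappa_0\le2u<2c$. If $s\ge1$ and $2\tau\ge p-1$, then
\[
e_1+p-1=(2p-1)u-\tau+p-1\le c .
\]
In both cases Theorem \ref{thm:main} applies. In the remaining case $p-g\le\tau\le(p-2)/2$, and the same proof works with Proposition \ref{prop:small} in place of Proposition \ref{prop:large}.
\end{proof}

In terms of representations, the two theorems read as follows.

\begin{corollary}
Under the hypotheses which give $\kappa=\kappa_0$ in Theorem \ref{thm:main} or Theorem \ref{thm:pp}, the manifold $\mathcal R^*_\Gamma(a,b)$ of irreducible representations is connected, and
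\[
\pi_i\bigl(\mathcal R^*_\Gamma(a,b)\bigr)\cong\pi_{i-1}(\overline{\mathcal G})\qquad(1\le i<\kappa_0).
\]
The first non-trivial homotopy group of the homotopy fibre of $\mathcal R^*_\Gamma(a,b)\to B\overline{\mathcal G}$ lies in degree exactly $\kappa_0$.
\end{corollary}

For example, in genus two Theorem \ref{thm:pp} gives $\kappa=\min\{(\delta^2+1)/2,\ 2\delta+2p-5\}$.

\end{document}
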